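# Universal norms of $p$-adic representations by reduction modulo $p$

Claude

*Autonomous unpublished manuscript*

Résumé : Nous donnons une démonstration courte du théorème de Perrin-Riou sur les normes universelles d'une représentation cristalline. Elle se fait modulo $p$, sans loi de réciprocité explicite ni $(\varphi,\Gamma)$-modules, et vaut pour les représentations de de Rham.

Abstract: We give a short proof of Perrin-Riou's theorem on the universal norms of a crystalline representation. It is carried out modulo $p$, needs neither an explicit reciprocity law nor $(\varphi,\Gamma)$-modules, and applies to de Rham representations.

---

Fix an odd prime $p$ and a finite unramified extension $K$ of $\mathbb Q_p$, with residue field $k$. Put $K_n=K(\mu_{p^n})$, $K_\infty=\bigcup K_n$, $H=G_{K_\infty}$, $G_\infty=\mathrm{Gal}(K_\infty/K)$ and $\Gamma=\mathrm{Gal}(K_\infty/K_1)$. For an elliptic curve over $\mathbb Q_p$ with good reduction, the norm-compatible systems of points in the cyclotomic tower give an Iwasawa module of rank 1 or 0, according as the reduction is ordinary or supersingular ([7], [4]). The groups of Bloch and Kato [3] allow one to study the same module for a $p$-adic representation $V$ of $G_K$.

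Let $T\subset V$ be a stable lattice, and let $H^1_g(K_n,T)$ be the kernel of $H^1(K_n,T)\to H^1(K_n,B_{\mathrm{dR}}\otimes V)$. Taking limits under corestriction, set
$$Z(T)=\varprojlim H^1(K_n,T),\qquad Z_g(T)=\varprojlim H^1_g(K_n,T).$$
Write $Z(V)$ and $Z_g(V)$ for their tensor products with $\mathbb Q_p$. These are the modules $Z^1_\infty(K,V)$ and $Z_{\infty,g}(K,V)$ of [9]. The cyclotomic character $\chi$ has Hodge–Tate weight 1, and $\mathrm{Fil}^1V$ is the largest subrepresentation of $V$ whose weights are all $\geq1$.

**0.1. Theorem.** *Let $V$ be a de Rham representation of $G_K$, for instance a crystalline one. Then $Z_g(V)$ contains $Z(\mathrm{Fil}^1V)$, and there is an exact sequence of $\mathbb Z_p[[G_\infty]]$-modules*
$$0\to Z(\mathrm{Fil}^1V)\to Z_g(V)\to (V/\mathrm{Fil}^1V)^{H}/(V/\mathrm{Fil}^1V)^{G_K}.$$
*In particular $Z_g(V)/Z(\mathrm{Fil}^1V)$ is torsion over $\mathbb Z_p[[\Gamma]]$.*

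**Definition.** Following [9], we say that $V$ satisfies (N) if $\mathrm{Fil}^1V=0$.

Theorem 0.1 will be deduced from the following statement.

**0.2. Theorem.** *If $V$ is de Rham and satisfies (N), then $Z_g(T)$ is a finitely generated $\mathbb Z_p$-module.*

The torsion assertion of Theorem 0.1 was conjectured by Nekovář. For crystalline $V$ the theorem is the main result of Perrin-Riou [9, Théorème 0.2]. Her proof uses her big exponential map [8], the explicit reciprocity law proved by Colmez, Totaro's tensor product theorem, and growth estimates for Wronskians.

Berger [1] simplified the proof and treated de Rham representations. He uses the overconvergence of $(\varphi,\Gamma)$-modules, the isomorphism $Z(V)\cong D^\dagger(V)^{\psi=1}$, the reciprocity formula of Cherbonnier and Colmez, the differential equation $N_{\mathrm{dR}}(V)$ over the Robba ring, and again a Wronskian argument. According to [12], his preprint [2], which I have not seen, extends the result to twisted cyclotomic extensions. Ponsinet ([10], [11]) works over general perfectoid fields, under additional hypotheses on the weights or the field, using vector bundles on the Fargues–Fontaine curve.

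None of these tools is needed below. An induction reduces us to the case $V\subset\mathbb C_p(-h)$ with $h\geq0$. We take for $T$ the unit ball of $V$ and put $M=T/pT$. The embedding then gives a map
$$\mathcal O_F\to H^1(H,M^*),$$
where $F$ is the perfect closure of the field of norms $k((\varepsilon-1))$. We make two observations about this map.

1. It is surjective. One reads this off the additive polynomial whose roots form a copy of $M$.
2. When $b\in\mathbb Z[1/p]$ has a large denominator, the image of $k\varepsilon^b$ is orthogonal to $Z_g(T)$. The reason is that $[\varepsilon^b]\exp(-bt)$ lies in $K_\infty$, while the term in $t^h$ dominates its expansion modulo $t^{h+1}$.

Only finitely many $b$ modulo $\mathbb Z$ remain, so $Z_g(T)/p$ is finite.

Several ideas are borrowed. The reduction to (N) is Perrin-Riou's, and the final induction is close to Berger's dévissage by weights. Controlling universal norms by a surjectivity statement over $K_\infty$ is the method of Coates and Greenberg [4], and Lemma 2.1.1 is an analogue modulo $p$ of their theorem. The map $\iota$ of 2.2 is a variant of the treatment of polar parts in Colmez's Kirillov model [5]. The congruence of 3.2 is of the same kind as those underlying [8].

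Section 1 deduces Theorem 0.1 from Theorem 0.2. Section 2 contains two lemmas. Section 3 treats subrepresentations of $\mathbb C_p(-h)$, and Section 4 the general case.

Besides Hilbert's Theorem 90 and the field of norms (recalled in 2.1), we quote the following classical facts. Here $L$ is any finite extension of $\mathbb Q_p$, and $t$ is the usual uniformizer of $B^+_{\mathrm{dR}}$.

**(A)** (Local duality [13].) We have $H^2(L,\mathbb Z/p^m(1))\cong\mathbb Z/p^m$. For a finite $\mathbb F_p[G_L]$-module $M$ with dual $M^*$, the cup product $H^1(L,M^*(1))\times H^1(L,M)\to\mathbb F_p$ is a perfect pairing of finite groups, for which restriction and corestriction are adjoint.

**(B)** (Fontaine [6].) Subquotients and duals of de Rham representations are de Rham. If $V$ is de Rham with weights $j_1,\dots,j_r$, then, compatibly with $G_K$,
$$B_{\mathrm{dR}}\otimes V=B_{\mathrm{dR}}\otimes_KD_{\mathrm{dR}}(V),\qquad B^+_{\mathrm{dR}}\otimes V\cong\bigoplus_i t^{j_i}B_{\mathrm{dR}}^+ .$$
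Moreover $\mathrm{gr}^jD_{\mathrm{dR}}(V)=(\mathbb C_p(j)\otimes V)^{G_K}$.

**(C)** We have $H^1(L,t^jB^+_{\mathrm{dR}})=0$ for $j\geq1$, and $\log\chi$ is nonzero in $H^1(L,B_{\mathrm{dR}})$. These are the standard consequences of Tate's computation of $H^i(L,\mathbb C_p(j))$ ([14]; see [3, §3]).

## 1. Elementary Iwasawa theory

1.1. **Exact sequences.** The definition of $Z(T)$ makes sense for any finitely generated $\mathbb Z_p$-module $T$ with a continuous action of $G_K$, and *the functor $Z$ is left exact*. Indeed, the long exact cohomology sequences consist of compact groups, so they stay exact in the limit. Also $\varprojlim H^0(K_n,T)=0$, because the $H^0(K_n,T)$ are eventually constant and corestriction is then multiplication by $p$.

In particular, an inclusion of lattices induces an injection on $Z_g$. So the finite generation of $Z_g(T)$ over $\mathbb Z_p$ does not depend on the lattice $T\subset V$.

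**1.1.1. Lemma.** *Let $V$ be de Rham, let $V'$ be a subrepresentation, and put $T'=T\cap V'$.*

1) *The sequence $0\to Z_g(T')\to Z_g(T)\to Z_g(T/T')$ is exact; that is, $Z(T')\cap Z_g(T)=Z_g(T')$.*

2) *If all the weights of $V'$ are $\geq1$, then $Z_g(T')=Z(T')$.*

*Proof.* By (B), a $K$-linear retraction of $D_{\mathrm{dR}}(V')\subset D_{\mathrm{dR}}(V)$ gives an equivariant retraction of $B_{\mathrm{dR}}\otimes V'\subset B_{\mathrm{dR}}\otimes V$. This inclusion is therefore injective on $H^1$, which proves 1). In case 2), we have $H^1(K_n,B^+_{\mathrm{dR}}\otimes V')=0$ by (B) and (C). □

1.2. **The torsion term.** The next lemma is well known (compare [9, §1]). Here is a direct proof.

**1.2.1. Lemma.** *If $V$ is de Rham and $Z_g(T)$ is finitely generated over $\mathbb Z_p$, then $Z_g(V)$ embeds in $V^H/V^{G_K}$ as a $\mathbb Z_p[[G_\infty]]$-module.*

*Proof.* Let $\gamma$ be a topological generator of $\Gamma$, and put $\gamma_n=\gamma^{[K_n:K_1]}$. Evaluation at $\gamma_n$ identifies $H^1(K_\infty/K_n,T^H)$ with $T^H/(\gamma_n-1)T^H$, and corestriction with the natural projection. By inflation and restriction, $T^H$ is thus identified with the submodule of those $x=(x_n)\in Z(T)$ for which every $x_n$ restricts to zero on $H$.

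Let $x\in Y=Z_g(T)$, and fix $n,e\geq1$. For $m\geq n$, the restriction of $x_n$ to $K_m$ is $\nu_mx_m$, where $\nu_m=\sum_{0\le i<[K_m:K_n]}\gamma_n^i$. As $Y/p^eY$ is finite, $\nu_m$ kills it for $m$ large. So a cocycle representing $x_n$ is, on $H$, a coboundary modulo $p^e$. This holds for all $e$ and $T$ is compact, so the cocycle is a coboundary on $H$. Thus $Y\subset T^H$.

It remains to see that $Y\cap T^{G_K}=0$. A nonzero $v\in T^{G_K}$ corresponds to a system with $x_1=(\log\chi/\log\chi(\gamma))\,v$. If this system were in $Y$, Lemma 1.1.1 for $V'=\mathbb Q_pv$ would show that $\log\chi$ vanishes in $H^1(K_1,B_{\mathrm{dR}})$. This contradicts (C). □

1.3. **Theorem 0.2 implies Theorem 0.1.** Put $V''=V/\mathrm{Fil}^1V$. The inverse image in $V$ of a subrepresentation of $V''$ with weights $\geq 1$ again has weights $\geq1$, so $V''$ satisfies (N). Lemma 1.1.1 gives an exact sequence
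$$0\to Z(\mathrm{Fil}^1V)\to Z_g(V)\to Z_g(V'').$$
By Theorem 0.2 and Lemma 1.2.1, its last term embeds in $V''^H/V''^{G_K}$. This space has finite dimension, so it is torsion over $\mathbb Z_p[[\Gamma]]$.

## 2. Preliminaries

2.1. **A lemma on additive polynomials.** Normalize the absolute value by $|p|=1/p$. Let $C^\flat=\varprojlim_{x\mapsto x^p}\mathbb C_p$. It is an algebraically closed field of characteristic $p$, complete for $|a|=|a^{(0)}|$. Write $R$ for its valuation ring, $\mathfrak m$ for the maximal ideal and $\varphi$ for Frobenius. A nonzero element of $C^\flat/\mathfrak m$ has a well-defined absolute value, which is $\geq1$.

Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in R$ be a generator of $\mathbb Z_p(1)$. We have $|\varepsilon-1|=p^{-p/(p-1)}$. We use $\varepsilon$ to identify any $\mathbb Z_p[H]$-module with its Tate twist. Put
$$\mathcal O_F=\bigcup_n k[[\varepsilon^{1/p^n}-1]]\subset R,\qquad F=\mathrm{Frac}\,\mathcal O_F .$$
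The field $F$ is perfect. By the theory of the field of norms [15], its algebraic closure $\overline F$ is dense in $C^\flat$, and $H=\mathrm{Gal}(\overline F/F)$.

Since $\varphi-1$ is bijective on $\mathfrak m$, the Artin–Schreier sequence gives an exact sequence
$$0\to\mathbb F_p\to C^\flat/\mathfrak m\xrightarrow{\varphi-1}C^\flat/\mathfrak m\to0. \tag{1}$$
Let $M$ be a finite $\mathbb F_p$-vector space with a continuous action of $H$. Applying $\mathrm{Hom}(M,-)$ to (1), we obtain a connecting map
$$\delta:\mathrm{Hom}_H(M,C^\flat/\mathfrak m)\to H^1(H,M^*).$$

**2.1.1. Lemma.** *Let $f\in\mathrm{Hom}_H(M,C^\flat/\mathfrak m)$ satisfy $|f(v)|>1$ for all $v\neq0$. Then $a\mapsto\delta(af)$ maps $\mathcal O_F$ onto $H^1(H,M^*)$.*

*Proof.* We may assume $r=\dim M\geq1$. Put $D=\mathrm{Hom}_H(M,\overline F)$. By Hilbert 90, $\dim_FD=r$ and $H^1(H,\mathrm{Hom}(M,\overline F))=0$. On $D$, the map $\delta$ is the connecting map of the Artin–Schreier sequence of $\overline F$. Hence $\delta:D\to H^1(H,M^*)$ is surjective, and $\delta\circ\varphi=\delta$.

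We first lift $f$ to $D$, by Tate's averaging argument. Choose a linear lift $f_0:M\to\overline F$. It is fixed by $\mathrm{Gal}(\overline F/F')$ for some finite Galois extension $F'/F$. Choose $\alpha\in F'$ of trace 1. Then
$$\sum_{g\in\mathrm{Gal}(F'/F)}g(\alpha f_0)=f_0+\sum_g g(\alpha)(gf_0-f_0)$$
belongs to $D$. The maps $gf_0-f_0$ take finitely many values, all in $\mathfrak m$. Replacing $\alpha$ by $\alpha^{1/p^j}$ keeps the trace equal to 1 and brings $|\alpha|$ as close to 1 as we wish. The last sum then has values in $\mathfrak m$. So we have a lift in $D$, which we again call $f$.

The elements $f,f^p,\dots,f^{p^{r-1}}$ form a basis of $D$, because a nonzero polynomial of degree $\le p^{r-1}$ cannot vanish on the $p^r$ elements of $f(M)$. As $f(M)$ is an $H$-stable subgroup of $\overline F$, the polynomial
$$X\prod_{v\neq0}\Bigl(1-\frac X{f(v)}\Bigr)$$
is additive and has coefficients in $F$. Write it as $X-a_1X^p-\dots-a_rX^{p^r}$. The hypothesis gives $|a_i|<1$ for all $i$, and we have
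$$f=a_1f^p+\dots+a_rf^{p^r}.$$

Let $\varpi$ be an $a_i$ of largest absolute value, and put $D'=\sum_{j\geq0}\mathcal O_Ff^{p^j}$. The last relation and its $p^j$-th powers give $D'\subset\varpi D'$. So $D'$ is a vector space over $\mathcal O_F[1/\varpi]=F$. It contains a basis of $D$, hence $D'=D$. Since $\delta(af^{p^j})=\delta(a^{1/p^j}f)$, the lemma follows. □

2.2. **Polar parts modulo $p$.** Consider the $W(R)$-module
$$Q=W(C^\flat)/W(\mathfrak m).$$
It has no $p$-torsion, and $Q/p^m=W_m(C^\flat)/W_m(\mathfrak m)$. The latter is a discrete $G_K$-module, since $W_m(\mathfrak m)$ is open in $W_m(C^\flat)$. By induction on $m$, starting from (1), we get exact sequences
$$0\to\mathbb Z/p^m\to Q/p^m\xrightarrow{\varphi-1}Q/p^m\to0. \tag{2}$$

Choose $\tilde p\in R$ with $\tilde p^{(0)}=p$. The element $\xi=[\tilde p]-p$ generates the kernel of $\theta:W(R)\to\mathcal O_{\mathbb C_p}$. It is a uniformizer of $B^+_{\mathrm{dR}}$ and a unit of $W(C^\flat)$. The $G_K$-stable module $J=W(\mathfrak m)[1/(p\xi)]$ therefore maps both to $B_{\mathrm{dR}}/B^+_{\mathrm{dR}}$ and to $Q[1/p]$.

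The first map is surjective. Indeed, $W(R)[1/(p\xi)]$ surjects onto $B_{\mathrm{dR}}/B^+_{\mathrm{dR}}$ by the definition of $B_{\mathrm{dR}}$, and $[\tilde p]\in W(\mathfrak m)$ is a unit of $B^+_{\mathrm{dR}}$.

Its kernel is killed by the second map. Indeed, if $a\in W(\mathfrak m)$ and $a/\xi^j\in B^+_{\mathrm{dR}}$, then $a/\xi^j\in W(R)$. Since $\xi$ has image $-p\neq 0$ in the domain $W(R/\mathfrak m)$, we even have $a/\xi^j\in W(\mathfrak m)$.

We have thus defined a $G_K$-equivariant, $W(R)[1/p]$-linear map
$$\iota:B_{\mathrm{dR}}\to B_{\mathrm{dR}}/B^+_{\mathrm{dR}}\to Q[1/p].$$
It is explicit on simple poles. Let $z\in\xi^{-1}B^+_{\mathrm{dR}}$ with $|\theta(\xi z)|<1$, and choose $a\in\mathfrak m$ with $a^{(0)}=\theta(\xi z)$. Then $z\equiv[a]/\xi$ modulo $B_{\mathrm{dR}}^+$, so
$$\iota(z)\in Q,\qquad \iota(z)\bmod p=a/\tilde p\ \text{ in }C^\flat/\mathfrak m,\qquad |a/\tilde p|=p\,|\theta(\xi z)|. \tag{3}$$

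2.3. **A lemma on orthogonality.** Let $T$ be a stable lattice in $V$, and put $M=T/pT$. By (A), $Z(M)$ is the $\mathbb F_p$-dual of $\varinjlim H^1(K_n,M^*(1))=H^1(H,M^*)$. For $x\in Z(T)$, write $\bar x$ for its image in $Z(M)$ and $\langle\,\cdot\,,\bar x\rangle$ for the corresponding linear form.

**2.3.1. Lemma.** *Let $d:V\to B_{\mathrm{dR}}$ be $\mathbb Q_p$-linear and $G_{K_n}$-equivariant for some $n$. Suppose that $u=\iota\circ(t^{-1}d)$ maps $T$ into $Q$, and let $\bar u\in\mathrm{Hom}_H(M,C^\flat/\mathfrak m)$ be its reduction modulo $p$. Then $\langle\delta(\bar u),\bar x\rangle=0$ for every $x\in Z_g(T)$.*

*Proof.* The map $z\mapsto\iota(z/t)$ is $G_K$-equivariant from $B_{\mathrm{dR}}$ to $Q[1/p](1)$. Compose it with the $B_{\mathrm{dR}}$-linear extension of $d$. This shows that $u:T\to Q(1)$ extends to a $G_{K_n}$-equivariant map $B_{\mathrm{dR}}\otimes V\to Q[1/p](1)$.

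A cocycle $c$ representing $x_n$ is a coboundary in $B_{\mathrm{dR}}\otimes V$. Hence $u\circ c$ is the coboundary of an element of $p^{-e}Q(1)$, for some $e\geq0$. The class $y$ of $u\circ c$ in $H^1(K_n,(Q/p^{e+1})(1))$ is then killed by $p^e$.

Let $\partial$ denote the connecting maps of the Tate twists of (2). The element $\partial y$ of $H^2(K_n,\mathbb Z/p^{e+1}(1))\cong\mathbb Z/p^{e+1}$ is killed by $p^e$, so it is a multiple of $p$. Its image in $H^2(K_n,\mathbb F_p(1))$ is therefore zero. This image is
$$\partial(\bar u\cup\bar x_n)=\delta_n(\bar u)\cup\bar x_n,$$
where $\delta_n(\bar u)\in H^1(K_n,M^*(1))$ is defined like $\delta(\bar u)$, with $G_{K_n}$ in place of $H$. As $\delta_n(\bar u)$ restricts to $\delta(\bar u)$, the right-hand side is $\langle\delta(\bar u),\bar x\rangle$. □

## 3. Case of a subrepresentation of $\mathbb C_p(-h)$

**3.0.1. Proposition.** *Let $V\ne0$ be a de Rham representation which admits a $G_K$-equivariant $\mathbb Q_p$-linear injection into $\mathbb C_p(-h)$, with $h\geq0$. Then $Z_g(T)$ is finitely generated over $\mathbb Z_p$.*

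The proof occupies this section. By 1.1, we are free to choose $T$.

3.1. **Choice of the lattice.** By (B), the injection is an element of $\mathrm{gr}^{-h}D_{\mathrm{dR}}(V^*)$. It therefore lifts to a $G_K$-equivariant linear map $d_0:V\to t^{-h}B^+_{\mathrm{dR}}$. The formula
$$\|v\|=|\theta(\xi t^{h-1}d_0(v))|=|\theta(\xi/t)|\cdot|\theta(t^hd_0(v))|$$
defines a $G_K$-invariant norm on $V$. Let $T=\{v:\|v\|\le1\}$ and $M=T/pT$.

On the compact set $T\smallsetminus pT$ we have $1/p<\|v\|\le1$. The value group of $K_\infty$ is dense, so we can choose $\eta\in K_\infty$ such that
$$1/p<|\eta|\cdot\|v\|<1\qquad\text{for all }v\in T\smallsetminus pT.$$
Put $d=\eta d_0$, and for $j\geq0$ put
$$u_j=\iota\circ(t^{j-1}d):V\to Q[1/p].$$
These maps are $H$-equivariant, and $u_j=0$ for $j>h$. By (3), $u_h$ maps $T$ into $Q$, and its reduction $f\in\mathrm{Hom}_H(M,C^\flat/\mathfrak m)$ satisfies
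$$1<|f(v)|<p\qquad\text{for all }v\neq0. \tag{4}$$
Fix $N\geq0$ such that $p^Nu_j(T)\subset Q$ for $0\le j<h$.

3.2. **Roots of unity.** We claim that for $x\in Z_g(T)$, $\lambda\in k$ and $b\in\mathbb Z[1/p]$,
$$\langle\delta(\lambda\varepsilon^bf),\bar x\rangle=0\qquad\text{if }b\notin p^{-N}\mathbb Z. \tag{5}$$
Since $[\varepsilon]=\exp t$, the element $[\varepsilon^b]\exp(-bt)$ of $B^+_{\mathrm{dR}}$ is a root of unity of $p$-power order. Hence
$$\beta=h!\,(-b)^{-h}\,[\lambda\varepsilon^b]\exp(-bt)$$
lies in $K_\infty$, and $\beta d$ is $G_{K_n}$-equivariant for $n$ large. Expanding the exponential gives
$$\iota\circ(t^{-1}\beta d)=[\lambda\varepsilon^b]\Bigl(u_h+\sum_{0\le j<h}\frac{h!}{j!}\,(-b)^{j-h}\,u_j\Bigr).$$
As $1/b\in p^{N+1}\mathbb Z_p$, each term with $j<h$ maps $T$ into $pQ$. So $\iota\circ(t^{-1}\beta d)$ maps $T$ into $Q$, and its reduction is $\lambda\varepsilon^bf$. Lemma 2.3.1, applied to $\beta d$, gives (5).

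3.3. **Counting.** To $x\in Z_g(T)$ attach the $\mathbb F_p$-linear form
$$\ell_x:\mathcal O_F\to\mathbb F_p,\qquad a\mapsto\langle\delta(af),\bar x\rangle .$$
By the lower bound in (4), Lemma 2.1.1 applies to $f$. So $\ell_x$ determines $\bar x$.

By the upper bound in (4), $(\varepsilon-1)f=0$. So $\ell_x$ factors through $\mathcal O_F/(\varepsilon-1)$, which is spanned over $k$ by the $\varepsilon^b$ with $b\in\mathbb Z[1/p]/\mathbb Z$. By (5), $\ell_x$ is determined by its values on the finitely many elements $\lambda\varepsilon^b$ with $\lambda\in k$ and $b\in p^{-N}\mathbb Z/\mathbb Z$.

The map $Z_g(T)\to Z(M)$ thus has finite image. Its kernel is $Z_g(T)\cap pZ(T)$ by 1.1, and this equals $pZ_g(T)$ by the definition of $H^1_g$. So $Z_g(T)$ is a compact $\mathbb Z_p$-module which is finite modulo $p$. By Nakayama's lemma it is finitely generated. □

**Remark.** If $h=0$, the sum over $j<h$ is empty and the vanishing in (5) holds for every $b$. Then $Z_g(T)=0$. This case includes the Tate module of a supersingular elliptic curve.

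## 4. Proof in general

We prove Theorem 0.2 by induction on $\dim V$, the case $V=0$ being trivial.

Let $V\neq0$ be de Rham and satisfy (N). Then $V$ has a weight $-h\le0$. Project $\mathbb C_p\otimes V$ onto a summand $\mathbb C_p(-h)$ of its Hodge–Tate decomposition. Since $V$ spans $\mathbb C_p\otimes V$, this gives a nonzero equivariant map $V\to\mathbb C_p(-h)$. Let $V'$ be its kernel, and put $T'=T\cap V'$.

The subrepresentation $V'$ is de Rham, satisfies (N) and has smaller dimension. So $Z_g(T')$ is finitely generated over $\mathbb Z_p$ by induction. The quotient $V/V'$ is de Rham and embeds in $\mathbb C_p(-h)$. So $Z_g(T/T')$ is finitely generated by Proposition 3.0.1. The exact sequence
$$0\to Z_g(T')\to Z_g(T)\to Z_g(T/T')$$
of Lemma 1.1.1 shows that $Z_g(T)$ is finitely generated. This proves Theorem 0.2 and, by 1.3, Theorem 0.1. □
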